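\documentclass[11pt, a4paper, twoside]{amsart}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\S{\mathbb{S}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Cherenkov Radiation Determines the Metric]{A Short Proof that Cherenkov Radiation Determines a Riemannian Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A point source that outruns the waves of a medium emits Cherenkov radiation. Kujanp\"a\"a proved that the singularities of this radiation, observed on part of a surrounding surface, determine the Riemannian metric of an inhomogeneous anisotropic medium. In this article a short proof of his theorem is given. The emission of singularities is established by one integration by parts against a geometric optics solution. The metric is then read off, one unit covector at a time, from the relation between the velocity of the source and the emitted covector. The argument needs neither the calculus of paired Lagrangian distributions nor boundary distance functions. It also removes several hypotheses, among them the equality of the metrics on the observation surface.
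\end{abstract}

\maketitle

\section{Introduction}

A charged particle that outruns light in a dielectric leaves behind a conical shock front, its Cherenkov radiation. In microlocal terms, a moving point source is singular in the directions conormal to its world line, and it can radiate in those of them that are characteristic for the wave operator. For a source with velocity $v$ and a space-time covector $(\xi,-1)$ the two requirements read
\begin{equation}\label{cherenkov}
v\cdot\xi=1,\qquad |\xi|_g=1,
\end{equation}
where $g$ is the Riemannian metric that describes the medium.

Kujanp\"a\"a \cite[Theorem 1.1]{Kuj} showed that $g$ is determined in a target region by the singularities that such sources produce on a surrounding surface. In this article we give a short proof, which rests on the fact that the first equation in \eqref{cherenkov} does not contain the metric. Consider sources that pass through a point $z$ at time $0$, and fix a unit covector $\xi$ at $z$. The ray with initial covector $\xi$ carries one and the same singularity to the surface for almost every velocity in the plane $v\cdot\xi=1$. A second metric with the same data has to reproduce this singularity, and it has at most two rays with which to do so. Two rays can serve a two-dimensional set of velocities only if one of them also starts from $z$ with the covector $\xi$. Hence $\xi$ has unit length in both metrics.

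The rest of this section contains the model, the theorem, earlier work and an example. Section \ref{prelim} states the textbook results that are used. Two lemmas, on propagation and on emission of singularities, are proved in Section \ref{micro}, and the theorem is proved in Section \ref{proofsec}.

\subsection{The Model}

Let $g$ be a smooth complete Riemannian metric on $\R^3$. We write $|\cdot|_g$ for the length of vectors and covectors in this metric and $|\cdot|$ for the Euclidean length. The dot product is bilinear, also on $\C^3$. Waves are $\C^3$-valued distributions on $\R^4$, acted on by a differential operator
\begin{equation}\label{operator}
P=\big(\partial_t^2-g^{jk}(x)\partial_j\partial_k\big)I+A^j(x)\partial_j+A^0(x).
\end{equation}
Here $\partial_j=\partial/\partial x^j$, repeated indices are summed from $1$ to $3$, and $A^0,\dots,A^3$ are smooth complex $3\times3$ matrices. The wave front set $WF(u)$ of a vector $u$ is the union of the wave front sets of its components.

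A particle that passes through $z$ at time $0$ with velocity $v$ has the world line
\[
K=K(z,v)=\{(z+tv,t):t\in\R\}.
\]
A source on $K$ is a distribution
\begin{equation}\label{source}
S(x,t)=\int_{\R^3}e^{i(x-z-tv)\cdot\eta}a(x,t,\eta)\,d\eta,\qquad a\in S^r_{cl}(\R^4\times\R^3;\C^3),\quad r\in\R.
\end{equation}
Its wave front set lies in the conormal bundle
\[
N^*K=\{(z+tv,t,\eta,-v\cdot\eta):t\in\R,\ \eta\in\R^3\setminus\{0\}\}.
\]
Let $a_r$ be the principal part of $a$, positively homogeneous of degree $r$ in $\eta$. We call $S$ non-degenerate if $a_r$ does not vanish on the characteristic conormals at $(z,0)$, that is,
\begin{equation}\label{nondeg}
a_r(z,0,\eta)\neq0\quad\text{whenever}\quad |v\cdot\eta|=|\eta|_g(z)>0.
\end{equation}
A wave generated by $S$ is any $u\in\mathcal D'(\R^4;\C^3)$ such that
\begin{equation}\label{wave}
Pu-S\in C^\infty(\R^4;\C^3),\qquad u\text{ is smooth in }\{t<-T\}\text{ for some }T>0.
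\end{equation}

\subsubsection{The Data}

Let $W\subset\R^3$ be a bounded open set with smooth boundary, and let the target $U\subset W$ be open. The following notion is from \cite{Kuj}.

\begin{definition}
A relatively open set $\Upsilon\subset\partial W$ is stable with respect to $U$ and $g$ if, for each $z\in U$, it contains a point at which $\operatorname{dist}_g(z,\cdot)$ attains its minimum over $\partial W$.
\end{definition}

What is observed of a wave $u$ is the set
\[
D(u)=\big\{\big(x,t,(\xi,\omega)|_{T_{(x,t)}(\Upsilon\times\R)}\big):(x,t,\xi,\omega)\in WF(u),\ x\in\Upsilon\big\}\subset T^*(\Upsilon\times\R).
\]
The data consist of these sets, labelled by the parameters $(z,v)$ of the source.

\subsection{The Main Result}

The largest speed of waves at $z$ is
\[
\beta_*(z;g)=\max_{\theta\in\S^2}\frac1{|\theta|_g(z)}.
\]
At each point of the target we use source speeds from an arbitrarily short interval above this threshold.

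\begin{theorem}\label{main}
Let $U\subset W$ be as above. For $\lambda=1,2$ let $g_\lambda$ be a complete Riemannian metric on $\R^3$ and let $P_\lambda$ be an operator of the form \eqref{operator} with $g=g_\lambda$. Let $\Upsilon\subset\partial W$ be stable with respect to $U$ and $g_1$. For each $z\in U$ let $\mathcal I_z\subset(\beta_*(z;g_1),\infty)$ be a nonempty open interval.

Suppose that for every $z\in U$ and every $v\in\R^3$ with $|v|\in\mathcal I_z$ there are sources $S_1,S_2$ on $K(z,v)$ and waves $u_1,u_2$ such that each triple $(P_\lambda,S_\lambda,u_\lambda)$ satisfies \eqref{wave}, the source $S_1$ is non-degenerate for $g_1$, and
\[
D(u_1)\subset D(u_2).
\]
Then $g_1|_U=g_2|_U$.
\end{theorem}

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 1.1]{Kuj}, where the velocity is written as $v=\beta\theta$ with $\theta\in\S^2$. The metrics there are admissible, so they dominate the Euclidean metric and are complete. The interval $\mathcal I_z$ there lies above a number $\beta_{\partial W}(z;g_1)$, which is defined as the infimum of a subset of $(\beta_*(z;g_1),1)$. Hence it lies above $\beta_*(z;g_1)$. The following further assumptions of \cite{Kuj} are not needed: $g_1=g_2$ on $\Upsilon$, stability of $\Upsilon$ for $g_2$, non-degeneracy of $S_2$, the bound on the singular supports of the sources, and the inclusion $D(u_2)\subset D(u_1)$.
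\end{remark}

\subsection{Background and Previous Work}

The problem and its solution are due to Kujanp\"a\"a \cite{Kuj}, and we know of no other proof. His argument has an analytic and a geometric part. In the first, $P$ is factorised and conjugated to a model operator by Fourier integral operators, and the emitted wave is described with the paired Lagrangian distributions of \cite{MU} and \cite{GU}. This requires a transversality condition along the whole world line, which is arranged by perturbing the speed and passing to a limit. In the second, pairs of velocities are used to show that the boundary distance functions of the two metrics agree locally. The metric is then recovered from these functions with a lemma from \cite{KKL}.

We keep three ideas from \cite[Lemma 4.1]{Kuj}: to work near a shortest geodesic to $\partial W$, to use that a boundary covector has at most two characteristic lifts, and to choose the velocity in a two-dimensional family so that the world line avoids finitely many rays. The new geometric observation is that such a choice also forces the two emitted covectors to be equal. This makes the distance functions unnecessary. It also means that only a single ray has to be shown to be singular, for which a local computation suffices.

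That computation uses the geometric optics construction of Lax \cite{Lax}. Pairing a wave with an oscillating solution of the adjoint equation is a familiar way to extract information from it; see for instance \cite{HLO} and \cite{KLU}, where Gaussian beams are used. Propagation of singularities for systems such as \eqref{operator} is a special case of a theorem of Dencker \cite{Den}. We deduce it in a few lines from the scalar theorem, by the standard device of viewing a section of a vector bundle as a fibrewise linear function on the dual bundle.

Related problems include the recovery of geometry from the arrival times of waves produced by instantaneous point sources \cite{LS}, \cite{ISTU}, and the recovery of the trajectory of a moving source \cite{AET}, \cite{QXZ}.

\subsection{Illustrative Example}

Let the medium be homogeneous and isotropic with wave speed $k$, so that $|\xi|_g=k|\xi|$ for covectors. The ray in the direction $n\in\S^2$ has the covector $\xi=n/k$, and \eqref{cherenkov} becomes $v\cdot n=k$. For fixed $v$ this is the classical formula for the Cherenkov angle. For fixed $n$ it describes a plane of velocities, tangent to the sphere of radius $k$. In a general medium the plane $v\cdot\xi=1$ is tangent to the ellipsoid $|v|_g(z)=1$. The proof below identifies an open set of these tangent planes, and they determine the ellipsoid.

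\section{Preliminaries}\label{prelim}

We write $X=(x,t)$ and $\zeta=(\xi,\omega)$. The pairing $\langle\cdot,\cdot\rangle$ of distributions with test functions is bilinear, and $\tau\to+\infty$ is a large parameter.

\subsection{Rays}

The principal symbol of $P$ is $pI$, where $p(X,\zeta)=|\xi|_g^2-\omega^2$. By a ray of $g$ we mean a curve
\[
\Sigma(t)=(\gamma(t),t,\Xi(t),-1),\qquad t\in\R,
\]
where $\gamma$ is a unit speed geodesic and $\Xi_j=g_{jk}\dot\gamma^k$. Rays are the integral curves of the Hamilton field $\frac12H_p$ in the set $\{p=0,\ \omega=-1\}$. As $g$ is complete, every point of this set lies on exactly one ray.

\subsection{Standard Results}

We use the following three results.

\begin{enumerate}[(A)]
\item \emph{Scalar propagation of singularities} \cite[Theorem 6.1.1]{DH}. Let $Q$ be a scalar differential operator on $\R^d$ with smooth coefficients and real principal symbol $q$, and let $f\in\mathcal D'(\R^d)$. Then $q=0$ on $WF(f)\setminus WF(Qf)$. A segment of an integral curve of $H_q$ that avoids $WF(Qf)$ is either contained in $WF(f)$ or disjoint from it.

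\item \emph{Oscillatory testing} \cite[Proposition 1.3.2]{Dui}, combined with a partition of unity. Let $f$ be a distribution, $c$ a test function and $\phi$ a smooth real function. If $d\phi(X)\ne0$ and $(X,d\phi(X))\notin WF(f)$ for all $X\in\supp c$, then $\langle f,e^{-i\tau\phi}c\rangle=O(\tau^{-\infty})$.

\item \emph{The eikonal equation} \cite[Theorem 6.4.5]{Hor}. Let $Z$ be a hyperplane through $X_0$ and $\phi_0$ a smooth real function, and put $\zeta_0=d\phi_0(X_0)$. Assume that $p(X_0,\zeta_0)=0$ and that $\partial_\zeta p(X_0,\zeta_0)$ is transversal to $Z$. Then near $X_0$ there is a smooth real $\phi$ with
\[
p(X,d\phi)=0,\qquad \phi|_Z=\phi_0|_Z,\qquad d\phi(X_0)=\zeta_0.
\]
The map $X\mapsto(X,d\phi(X))$ takes integral curves of $\partial_\zeta p(X,d\phi)\cdot\partial_X$ to integral curves of $H_p$.
\end{enumerate}

\subsection{Stationary Phase}

Let $S$ be as in \eqref{source}, let $c$ be a $\C^3$-valued test function, and let $\phi$ be smooth and real with $\nabla_x\phi\neq0$ on $\supp c$. Then
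\begin{equation}\label{statphase}
\langle S,e^{-i\tau\phi}c\rangle=(2\pi)^3\tau^r\int_Ke^{-i\tau\phi}\,a_r(X,\nabla_x\phi)\cdot c\;dt+O(\tau^{r-1}).
\end{equation}
Indeed, after the substitution $\eta\mapsto\tau\eta$ the left side equals
\[
\tau^3\iiint e^{i\tau((x-z-tv)\cdot\eta-\phi(x,t))}a(x,t,\tau\eta)\cdot c(x,t)\,dx\,d\eta\,dt.
\]
Small and large $\eta$ contribute $O(\tau^{-\infty})$, by integration by parts in $x$. For fixed $t$ the only possible critical point in $(x,\eta)$ is $x=z+tv$, $\eta=\nabla_x\phi$. The Hessian there is $\left(\begin{smallmatrix}-\phi''_{xx}&I\\I&0\end{smallmatrix}\right)$, which has determinant $-1$ and signature $0$. Stationary phase in these six variables, with $t$ as a parameter \cite[Section 7.7]{Hor}, gives \eqref{statphase}.

\section{Microlocal Methods}\label{micro}

The first lemma describes the singularities of a wave away from those of the source.

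\begin{lemma}\label{propagation}
Let $u\in\mathcal D'(\R^4;\C^3)$. Then $p=0$ on $WF(u)\setminus WF(Pu)$. A segment of a ray that avoids $WF(Pu)$ is either contained in $WF(u)$ or disjoint from it.
\end{lemma}

\begin{proof}
To $f\in\mathcal D'(\R^4;\C^3)$ associate the scalar distribution $\tilde f(X,y)=y\cdot f(X)$, where $y\in\C^3=\R^6$. Regard the components $f_j$ as distributions in $(X,y)$ that are constant in $y$. Then $\tilde f=\sum y_jf_j$ and $f_j=\partial\tilde f/\partial(\operatorname{Re}y_j)$. Differential operators do not enlarge wave front sets, so
\begin{equation}\label{lift}
WF(\tilde f)=\{(X,y;\zeta,0):(X,\zeta)\in WF(f),\ y\in\R^6\}.
\end{equation}
For $l=0,\dots,3$ let $V^l$ be the real vector field that differentiates in $y$ in the direction $A^l(x)^{\mathsf T}y$. Then $V^l(y\cdot f)=y\cdot A^lf$. Hence the scalar operator
\[
Q=\partial_t^2-g^{jk}\partial_j\partial_k+V^j\partial_j+V^0
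\]
has real coefficients and satisfies $Q\tilde u=\widetilde{Pu}$. Its principal symbol $q$ differs from $p$ by a term that is bilinear in $y$ and the dual variable $\sigma$. Thus $q=p$ and $H_q=H_p$ on $\{y=\sigma=0\}$. Both claims now follow from (A) and \eqref{lift}.
\end{proof}

The second lemma shows that the source does radiate.

\begin{lemma}\label{emission}
Let $S$ be a source on $K=K(z,v)$ and let $Pu-S$ be smooth. Let $\Sigma$ be a ray over the geodesic $\gamma$, with $\Sigma(0)=(z,0,\xi,-1)$. Assume that
\[
v\cdot\xi=1,\qquad v\neq\dot\gamma(0),\qquad a_r(z,0,\xi)\neq0.
\]
Then $\Sigma(t)\in WF(u)$ for some $t\neq0$.
\end{lemma}

\begin{proof}
Suppose not. We construct an approximate solution $w$ of the transposed equation and evaluate its pairing with $S$ in two ways.

\emph{The phase.} Put $X_0=(z,0)$. Since $v\ne\dot\gamma(0)$, there is a hyperplane $Z\supset K$ transversal to $(\dot\gamma(0),1)$. Let $\phi$ be given by (C) with $\phi_0=\xi\cdot(x-z)-t$. Since $v\cdot\xi=1$, we have $\phi=0$ on $K$. The vector field
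\[
L=\tfrac12\partial_\zeta p(X,d\phi)\cdot\partial_X=g^{jk}(\partial_j\phi)\partial_k-(\partial_t\phi)\partial_t
\]
equals $(\dot\gamma(0),1)$ at $X_0$. Its flow therefore defines coordinates $(s,y)\in(-\epsilon,\epsilon)\times Y$ near $X_0$, where $Y$ is a neighbourhood of $X_0$ in $Z$, such that $L=\partial_s$ and $Z=\{s=0\}$. We take this neighbourhood so small that $\nabla_x\phi\neq0$ in it. By (C), the covector $(X,d\phi(X))$ at the point with coordinates $(s,X_0)$ is $\Sigma(s)$.

Fix $\chi=\chi(s)\in C_c^\infty(-\epsilon,\epsilon)$ equal to $1$ near $0$. By supposition, the compact set $\Sigma(\supp\chi')$ is disjoint from the closed set $WF(u)$. After shrinking $Y$ we thus have
\begin{equation}\label{ends}
(X,d\phi(X))\notin WF(u)\quad\text{for } s\in\supp\chi',\ y\in Y.
\end{equation}
Fix also $\psi\in C_c^\infty(Y)$ with $\psi\ge0$ and $\psi(X_0)=1$.

\emph{The amplitude.} The transpose $P^{\mathsf T}$ has the same principal part as $P$. By the eikonal equation,
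\[
P^{\mathsf T}(e^{-i\tau\phi}b)=e^{-i\tau\phi}\big(2i\tau(\partial_s+M)b+P^{\mathsf T}b\big)
\]
for a smooth matrix $M$. Define $b_0,b_1,\dots$ by the linear ordinary differential equations
\begin{align*}
(\partial_s+M)b_0&=0,& b_0|_{s=0}&=\psi\,\overline{a_r(X,\nabla_x\phi)},\\
2i(\partial_s+M)b_k&=-P^{\mathsf T}b_{k-1},& b_k|_{s=0}&=0,\qquad k\geq1.
\end{align*}
Every $b_k$ vanishes for $y\notin\supp\psi$. Set
\[
w=e^{-i\tau\phi}\sum_{k=0}^N\tau^{-k}b_k,\qquad\text{so that}\qquad P^{\mathsf T}w=\tau^{-N}e^{-i\tau\phi}P^{\mathsf T}b_N.
\]
Then $\chi w$ is a test function, supported in a compact set that does not depend on $N$ or $\tau$. Let $m$ be the order of $u$ in a neighbourhood of this set, and fix $N\geq m-r+1$.

\emph{The pairing.} Integration by parts gives
\[
\langle S,\chi w\rangle=\langle S-Pu,\chi w\rangle+\langle u,[P^{\mathsf T},\chi]w\rangle+\langle u,\chi P^{\mathsf T}w\rangle.
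\]
The first two terms are $O(\tau^{-\infty})$ by (B): the first because $S-Pu$ is smooth, the second because of \eqref{ends}. The third is $O(\tau^{m-N})$. Hence $\langle S,\chi w\rangle=O(\tau^{r-1})$.

On the other hand, $s=0$, $\chi=1$ and $\phi=0$ on $K$, so \eqref{statphase} gives
\[
\langle S,\chi w\rangle=(2\pi)^3\tau^r\int_K\psi\,|a_r(X,\nabla_x\phi)|^2\,dt+O(\tau^{r-1}).
\]
The integrand is continuous and nonnegative, and at $X_0$ it equals $|a_r(z,0,\xi)|^2>0$. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofsec}

Fix $z\in U$ and a point of $\Upsilon$ that minimises the $g_1$-distance from $z$ to $\partial W$. A minimising geodesic from $z$ to this point is normal to $\partial W$ there, and in particular transversal. By the implicit function theorem, all nearby geodesics from $z$ also meet the open set $\Upsilon$. So there is a nonempty relatively open set $\Omega\subset\{\xi:|\xi|_{g_1}(z)=1\}$ such that the $g_1$-geodesic from $z$ with initial covector $\xi\in\Omega$ meets $\Upsilon$ at a positive time. It suffices to show that
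\begin{equation}\label{goal}
|\xi|_{g_2}(z)=1\quad\text{for all }\xi\in\Omega.
\end{equation}
Indeed, the quadratic forms $g_1^{jk}(z)\xi_j\xi_k$ and $g_2^{jk}(z)\xi_j\xi_k$ then agree on the open cone $\R_+\Omega$, and hence everywhere.

\smallskip
\emph{Step 1: the rays.} Fix $\xi\in\Omega$. Let $\Sigma_0$ be the ray of $g_1$ with $\Sigma_0(0)=(z,0,\xi,-1)$, and let $l>0$ be a time at which it lies over $\Upsilon$. Let $\kappa$ be the restriction of $\Sigma_0(l)$ to $T(\Upsilon\times\R)$. The covectors that restrict to $\kappa$ have $\omega=-1$, and their spatial parts form a line. A line meets an ellipsoid at most twice, so at most two of them are characteristic for $g_2$. Let $\Sigma_i$, $1\le i\le n$, be the rays of $g_2$ through these covectors, where $0\le n\le2$. We write
\[
\Sigma_i(t)=(\gamma_i(t),t,\Xi_i(t),-1),\qquad 0\le i\le n.
\]
None of these objects depends on the source.

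\smallskip
\emph{Step 2: the velocity.} The plane $\{v:v\cdot\xi=1\}$ contains $\dot\gamma_0(0)$, whose Euclidean length is at most $\beta_*(z;g_1)$. Therefore
\[
\Pi=\{v:v\cdot\xi=1,\ |v|\in\mathcal I_z\}
\]
is a nonempty open subset of this plane, and $\dot\gamma_0(0)\notin\Pi$. Remove from $\Pi$ the smooth curves
\[
\{(\gamma_i(t)-z)/t:t\neq0\},\qquad 0\le i\le n.
\]
For each $i$ with $\Xi_i(0)\neq\xi$, remove also the set $\{v\in\Pi:v\cdot\Xi_i(0)=1\}$, which is contained in a line. The removed sets have zero area, so some $v\in\Pi$ remains. For this $v$, for $K=K(z,v)$ and for $0\le i\le n$ we have:
\begin{enumerate}[(i)]
\item $(\gamma_i(t),t)\notin K$ for all $t\neq0$;
\item if $\Sigma_i(0)\in N^*K$, then $\Sigma_i(0)=(z,0,\xi,-1)$.
\end{enumerate}
Here (ii) holds because $\Sigma_i(0)\in N^*K$ means that $\gamma_i(0)=z$ and $v\cdot\Xi_i(0)=1$. Let $S_\lambda$ and $u_\lambda$ be the sources and waves for $(z,v)$, and recall that $WF(P_\lambda u_\lambda)\subset N^*K$.

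\smallskip
\emph{Step 3: the first wave.} By (i) and Lemma \ref{propagation}, each of the halves $t<0$ and $t>0$ of $\Sigma_0$ is either contained in $WF(u_1)$ or disjoint from it. The first half is disjoint from it, since $u_1$ is smooth in the far past. Lemma \ref{emission} applies, because $v\cdot\xi=1=|\xi|_{g_1}(z)$, $v\neq\dot\gamma_0(0)$ and $S_1$ satisfies \eqref{nondeg}. So the second half is contained in $WF(u_1)$. In particular,
\[
\kappa\in D(u_1)\subset D(u_2).
\]

\smallskip
\emph{Step 4: the second wave.} Some covector in $WF(u_2)$ therefore restricts to $\kappa$. Its base point $(\gamma_0(l),l)$ is not on $K$ by (i), so it is characteristic for $g_2$ by Lemma \ref{propagation}. Thus it equals $\Sigma_i(l)$ for some $i\geq1$. Since $u_2$ is smooth in the far past, Lemma \ref{propagation} shows that $\Sigma_i$ meets $N^*K$. By (i) this happens at $t=0$, and by (ii)
\[
\Sigma_i(0)=(z,0,\xi,-1).
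\]
As $\Sigma_i$ is a ray of $g_2$, we conclude that $|\xi|_{g_2}(z)=1$. This proves \eqref{goal} and the theorem. \qed

\end{document}
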